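# Rates for kernel M-estimators by resampling one response

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalogridis (2026) proved a bias–variance rate for regularized M-estimators in a reproducing kernel Hilbert space, for convex losses that need be neither smooth nor Lipschitz. We give a short, self-contained proof that uses no empirical process theory. A fitted value is a monotone function of its own response. Resampling that response therefore bounds the expected generalization gap by a *linear* functional of the estimator, and what remains is to compute the variances of two sample means. The proof yields a finite-sample oracle inequality, removes one hypothesis of the theorem, and improves its variance term from the spectral complexity to the effective dimension.

## 1. Setting and results

Let $\mathcal H$ be the reproducing kernel Hilbert space of a continuous positive definite kernel $K$ on $X\subset\mathbb R^d$. We observe $y_i=f_0(x_i)+\epsilon_i$ for $i=1,\dots,n$. For $\lambda>0$ let

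$$
\hat f=\operatorname*{argmin}_{f\in\mathcal H}\Big[\frac1n\sum_{i=1}^n\rho\big(y_i-f(x_i)\big)+\lambda\|f\|_{\mathcal H}^2\Big].
$$

The first four assumptions of [9] are as follows.

- **(A1)** $X$ is compact, and the $x_i$ are i.i.d. with a law $v$ supported on all of $X$.
- **(A2)** $\rho:\mathbb R\to\mathbb R$ is convex, with almost-everywhere derivative $\psi$.
- **(A3)** There are $\kappa,M_1>0$ such that $|\psi(z+t)-\psi(z)|\le M_1$ for all $z\in\mathbb R$ and $|t|\le\kappa$.
- **(A4)** The $\epsilon_i$ are i.i.d. and independent of the $x_i$. They satisfy $\mathbb E\psi(\epsilon_1)=0$ and $\mathbb E\psi(\epsilon_1)^2<\infty$, and $\mathbb E\psi(\epsilon_1+t)=\gamma t+o(t)$ as $t\to0$ for some $\gamma>0$.

We take $\psi$ to be nondecreasing. The appendix checks that this loses no generality, and that the minimizers we use exist and are measurable.

Let $(\mu_j,\phi_j)$ be the eigenpairs, with $\mu_j>0$, of the integral operator of $K$ on $L^2(v)$. The $\phi_j$ are orthonormal in $L^2(v)$, and the $\sqrt{\mu_j}\,\phi_j$ are orthonormal in $\mathcal H$. Let $[\mathcal H]^\beta$ be the space of sums $\sum_j a_j\mu_j^{\beta/2}\phi_j$ with $a\in\ell^2$, normed by $\|a\|_{\ell^2}$. The last two assumptions are:

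- **(A5)** $f_0\in[\mathcal H]^\beta$ for some $\beta\in(0,1]$.
- **(A6)** $[\mathcal H]^\alpha$ embeds continuously in $L^\infty(v)$ for some $\alpha\in(0,\beta)$.

Write $\|\cdot\|_2$ for the norm of $L^2(v)$. As in [9], give $\mathcal H$ the equivalent Hilbert norm

$$
\|f\|_\lambda^2=\|f\|_2^2+\lambda\|f\|_{\mathcal H}^2 .
$$

Let $k_x$ represent evaluation at $x$ in this norm, so that $f(x)=\langle k_x,f\rangle_\lambda$. Put

$$
N=\sup_{f\ne0}\frac{\|f\|_\infty^2}{\|f\|_\lambda^2}=\sup_{x\in X}\|k_x\|_\lambda^2,
\qquad
D=\int_X\|k_x\|_\lambda^2\,v(dx).
$$

Then $N$ is the spectral complexity $\mathcal N_\infty(\lambda)$ of [9], and $D$ is the usual effective dimension $\sum_j\mu_j/(\mu_j+\lambda)$. We have $D\le N\le\sup_xK(x,x)/\lambda<\infty$.

### Previous results

The main theorem of [9] is the following.

**Theorem 1 (Kalogridis [9, Theorem 1]).** *Assume (A1)–(A6). Let $\lambda=\lambda_n\to0$ in such a way that $N^2/n\to0$ and $\lambda^\beta N\to0$. Then*

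$$
\|\hat f-f_0\|_2^2=O_{\mathbb P}\big(N/n+\lambda^\beta\big).
$$

To my knowledge, the proof in [9] is the only one at this level of generality. It linearizes the objective around a population ridge estimator and proves four estimates uniformly over a ball. It relies on the symmetrization inequality, the Ledoux–Talagrand contraction principle [10, Theorem 4.12], and three approximation bounds of Fischer and Steinwart [6].

Related rates are known for narrower classes of losses. For least squares, Caponnetto and De Vito [3] and Fischer and Steinwart [6] obtain effective-dimension rates from the closed form of the estimator. For Lipschitz losses, fast rates are obtained through empirical process theory; see Bartlett, Bousquet and Mendelson [1] and Chinot, Lecué and Lerasle [4]. Wang and Feng [12] treat misspecified kernel quantile regression with random features.

### What is new

The main contribution is an elementary proof of Theorem 1. Its probabilistic tools are the exchange of two identically distributed variables, the variance of a sample mean, and the inequalities of Cauchy–Schwarz and Markov. No result of [9] is used.

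The same proof gives more. Define the penalized error

$$
Q(f)=\|f-f_0\|_2^2+\lambda\|f\|_{\mathcal H}^2 .
$$

**Theorem 2.** *Assume (A1)–(A4) and $f_0\in L^2(v)$. There is a constant $C$, depending only on $\rho$ and the law of $\epsilon_1$, such that for all $\lambda>0$, $n\ge N$ and $g\in\mathcal H$,*

$$
\mathbb E\min\Big\{Q(\hat f),\frac1N\Big\}\le C\Big(Q(g)+\frac Dn\Big).
$$

**Corollary 3.** *Assume (A1)–(A5), let $\lambda=\lambda_n$, and put $\delta_n=D/n+\lambda^\beta$. If $N\le n$ for large $n$ and $N\delta_n\to0$, then $Q(\hat f)=O_{\mathbb P}(\delta_n)$.*

In particular, Theorem 1 holds without (A6), and with $D/n$ in place of $N/n$.

## 2. Proof of Theorem 2

The constants $c,C>0$ depend only on $\rho$ and the law of $\epsilon_1$, and may change from line to line. Fix $g\in\mathcal H$ and put

$$
\delta=Q(g)+D/n,\qquad b_i=f_0(x_i)-g(x_i),\qquad e_i=\epsilon_i+b_i,
$$

$$
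\ell(e,u)=\rho(e-u)-\rho(e).
$$

Then $\hat f-g$ is the minimizer over $\mathcal H$ of the strongly convex function

$$
F(f)=\sum_{i=1}^n\ell\big(e_i,f(x_i)\big)+n\lambda\|g+f\|_{\mathcal H}^2 .
$$

Let $h$ be the unique minimizer of $F$ over the ball $B=\{f:\|f\|_\lambda^2\le1/N\}$, and put $u_i=h(x_i)$. By the definition of $N$, every function in $B$ is bounded by $1$ in absolute value.

If $h$ is interior to $B$, convexity makes it the global minimizer, so $\hat f=g+h$. Otherwise $\|h\|_\lambda^2=1/N$. In both cases

$$
\min\{Q(\hat f),1/N\}\le2Q(g)+2\|h\|_\lambda^2 .
$$

It therefore suffices to show that $\sigma^2:=\mathbb E\|h\|_\lambda^2\le C\delta$.

### Step 1. The mean loss

Iterating (A3) gives

$$
|\psi(z+t)-\psi(z)|\le C(1+|t|)\qquad(z,t\in\mathbb R).\tag{1}
$$

So for $|u|\le1$, both $|\psi(e_i-u)|$ and $|\ell(e_i,u)|$ are at most $|\psi(\epsilon_i)|+C(1+|b_i|)$. This bound is square integrable, which justifies all the expectations below.

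The function $m(t)=\mathbb E\psi(\epsilon_1+t)$ is nondecreasing, equals $\gamma t+o(t)$ near $0$, and satisfies $|m(t)|\le C(1+|t|)$. Hence

$$
c\min\{|t|,1\}\le\operatorname{sign}(t)\,m(t)\le C|t|.
$$

Integrating, we see that $\Phi(t):=\mathbb E[\rho(\epsilon_1+t)-\rho(\epsilon_1)]=\int_0^tm$ satisfies $c\min\{t^2,1\}\le\Phi(t)\le Ct^2$. For $|u|\le1$ and any real $b$ we have $\min\{(b-u)^2,1\}\ge u^2/2-b^2$. Therefore

$$
\mathbb E\,\ell(\epsilon_1+b,u)=\Phi(b-u)-\Phi(b)\ge cu^2-Cb^2\qquad(|u|\le1,\ b\in\mathbb R).\tag{2}
$$

### Step 2. Resample one response

Let $\epsilon_1',\dots,\epsilon_n'$ be i.i.d. copies of $\epsilon_1$, independent of the data. With $\operatorname{sign}(0)=0$, put

$$
e_i'=\epsilon_i'+b_i,\qquad s_i=\operatorname{sign}(e_i-e_i'),\qquad w_i=\psi(e_i+s_i)-\psi(e_i'-s_i).
$$

Since $\psi$ is nondecreasing,

$$
\psi(e_i-t)-\psi(e_i'-t)\ \text{ lies between $0$ and $w_i$ whenever }|t|\le1.\tag{3}
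$$

Fix $i$. Let $F'$ be $F$ with the single value $e_i$ replaced by $e_i'$. Let $h'$ minimize $F'$ over $B$, and put $u_i'=h'(x_i)$. Consider

$$
\Delta=[F(h')-F(h)]+[F'(h)-F'(h')].
$$

The minimizers are unique, so $\Delta>0$ if $u_i\ne u_i'$. The penalties and all terms with index other than $i$ cancel, leaving

$$
\begin{aligned}
\Delta&=[\ell(e_i',u_i)-\ell(e_i,u_i)]+[\ell(e_i,u_i')-\ell(e_i',u_i')]\\
&=\int_{u_i'}^{u_i}\big[\psi(e_i-t)-\psi(e_i'-t)\big]\,dt .
\end{aligned}\tag{4}
$$

By (3), $\Delta$ lies between $0$ and $w_i(u_i-u_i')$. Since $\Delta>0$ unless $u_i=u_i'$, it follows that

$$
\Delta\le w_i(u_i-u_i').\tag{5}
$$

Exchanging $\epsilon_i$ and $\epsilon_i'$ preserves the joint law of all the variables. It swaps $(e_i,u_i)$ with $(e_i',u_i')$ and changes the sign of $w_i$. So the two brackets in the first line of (4) have the same mean, and $\mathbb E[w_iu_i']=-\mathbb E[w_iu_i]$. Taking expectations in (5) and dividing by two gives

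$$
\mathbb E\,\ell(e_i',u_i)\le\mathbb E\,\ell(e_i,u_i)+\mathbb E[w_iu_i].
$$

As $\epsilon_i'$ is independent of $(b_i,u_i)$, we may apply (2) to the left side:

$$
c\,\mathbb Eu_i^2\le C\,\mathbb Eb_i^2+\mathbb E\,\ell(e_i,u_i)+\mathbb E[w_iu_i].\tag{6}
$$

### Step 3. Two sample means

For i.i.d. square integrable vectors $Z_i$ in a Hilbert space, expanding the square gives

$$
\mathbb E\Big\|\frac1n\sum_iZ_i-\mathbb EZ_1\Big\|^2\le\frac1n\,\mathbb E\|Z_1\|^2.\tag{7}
$$

First let $W=\frac1n\sum_iw_ik_{x_i}$. Its summands are i.i.d., and they have mean zero by the exchange above. By (1) and (A4), $\mathbb E[w_i^2\mid x_i]\le C(1+b_i^2)$. Thus (7) and $n\ge N$ give

$$
\mathbb E\|W\|_\lambda^2\le\frac Cn\big(D+N\|f_0-g\|_2^2\big)\le C\delta .
$$

By Cauchy–Schwarz,

$$
\mathbb E\Big[\frac1n\sum_iw_iu_i\Big]=\mathbb E\langle W,h\rangle_\lambda\le C\sigma\sqrt\delta.\tag{8}
$$

Next let $S=\mathbb E[k_{x_1}\otimes k_{x_1}]-\frac1n\sum_ik_{x_i}\otimes k_{x_i}$, an element of the Hilbert tensor square of $(\mathcal H,\|\cdot\|_\lambda)$. In that space $\langle k_x\otimes k_x,h\otimes h\rangle=h(x)^2$, and $\|h\otimes h\|=\|h\|_\lambda^2\le N^{-1/2}\|h\|_\lambda$. By (7),

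$$
\mathbb E\|S\|^2\le\frac1n\,\mathbb E\|k_{x_1}\|_\lambda^4\le\frac{ND}n\le N\delta .
$$

By Cauchy–Schwarz again,

$$
\mathbb E\Big[\|h\|_2^2-\frac1n\sum_iu_i^2\Big]=\mathbb E\langle S,h\otimes h\rangle\le\sigma\sqrt\delta.\tag{9}
$$

### Step 4. Conclusion

From $F(h)\le F(0)$ and $\|g+h\|_{\mathcal H}^2\ge\frac12\|h\|_{\mathcal H}^2-\|g\|_{\mathcal H}^2$ we get

$$
\frac1n\sum_i\ell(e_i,u_i)\le2\lambda\|g\|_{\mathcal H}^2-\frac\lambda2\|h\|_{\mathcal H}^2 .
$$

Average (6) over $i$, and insert this bound and (8):

$$
\mathbb E\Big[\frac1n\sum_iu_i^2+\lambda\|h\|_{\mathcal H}^2\Big]\le C\,Q(g)+C\sigma\sqrt\delta .
$$

Adding (9) gives $\sigma^2\le C\delta+C\sigma\sqrt\delta$. Since $\sigma^2\le1/N$ is finite, we conclude that $\sigma^2\le C\delta$. ∎

## 3. Proofs of Corollary 3 and Theorem 1

By (A5), $f_0=\sum_ja_j\mu_j^{\beta/2}\phi_j$ with $R:=\sum_ja_j^2<\infty$. Let $g$ be the finite sum of the terms with $\mu_j\ge\lambda$. Since $0<\beta\le1$,

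$$
Q(g)=\sum_{\mu_j<\lambda}a_j^2\mu_j^\beta+\lambda\sum_{\mu_j\ge\lambda}a_j^2\mu_j^{\beta-1}\le R\lambda^\beta .
$$

Fix $t>0$. For large $n$ we have $N\le n$ and $t\delta_n<1/N$. Theorem 2 and Markov's inequality then give

$$
\mathbb P\big(Q(\hat f)>t\delta_n\big)=\mathbb P\big(\min\{Q(\hat f),1/N\}>t\delta_n\big)\le\frac{C(1+R)}t .
$$

This proves Corollary 3.

Under the hypotheses of Theorem 1, we have $N\le\sqrt n$ for large $n$, and $N\delta_n\le N^2/n+N\lambda^\beta\to0$. So the corollary applies. Since $\|\hat f-f_0\|_2^2\le Q(\hat f)$ and $\delta_n\le N/n+\lambda^\beta$, Theorem 1 follows. ∎

## 4. Discussion

### Comparison with the earlier proof

| Task | Proof in [9] | Proof here |
|---|---|---|
| Approximating $f_0$ | Population ridge estimator, with $L^2$, $\mathcal H$ and $L^\infty$ bounds from [6] | One truncated series |
| Curvature of the risk | Asymptotic expansion on shrinking intervals, using (A6) | The scalar inequality (2), valid for every $b$ |
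| Nonlinear fluctuations | Linearization, symmetrization and contraction | The pointwise inequality (5) |
| Remaining fluctuations | Two variance computations | Two variance computations |

The argument of [9] can be compressed by applying symmetrization and contraction once to the whole localized loss, as is standard for Lipschitz losses. That version still rests on those two theorems, because it controls the loss at every point of a ball. Step 2 compares the loss at two minimizers only. Like symmetrization, it uses an independent copy of the errors. It takes no supremum over functions, and it needs nothing like the coordinate-by-coordinate induction that proves the contraction principle.

### Sources of the ideas

Expressing an expected generalization gap by replacing one observation is standard in algorithmic stability [2]. There, the movement of the estimator is usually bounded through strong convexity of the penalty, which gives a term of order $1/(n\lambda)$. Dimension-dependent stability bounds are known when the loss itself is curved [7], which excludes the quantile loss.

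The present proof uses the *direction* of the movement instead. Inequality (5) contains the fact that $u_i$ increases with $e_i$, and adding two optimality inequalities is the classical route to such monotonicity [11]. For least squares, the expectation of (4) is the covariance formula for optimism; see Efron [5]. I have not seen monotonicity used in this way to replace the contraction principle.

Localization by convexity is also classical [8]. The estimate for $S$ is the second-moment form of a standard bound in kernel ridge regression [3]. The use of $N$ to keep local perturbations bounded comes from [9].

### The improvement can be polynomial

Take the Sobolev space $\mathcal H=H^2[0,1]$, the design $v(dx)=2x\,dx$, and $f_0\in\mathcal H$.

A smooth bump of height $1$ and width $\lambda^{1/5}$ at the origin has $\|f\|_\lambda^2=O(\lambda^{2/5})$. So $N$ is at least of order $\lambda^{-2/5}$, and the bound of Theorem 1 is never better than $n^{-5/7}$.

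On the other hand, the density of $v$ is bounded, so the min–max principle gives $\mu_j=O(j^{-4})$ and $D=O(\lambda^{-1/4})$. Also $\lambda N\to0$, by Dini's theorem applied to

$$
\lambda\|k_x\|_\lambda^2=\sum_j\frac{\lambda}{\mu_j+\lambda}\,\mu_j\phi_j(x)^2 .
$$

With $\lambda=n^{-4/5}$ we have $\delta_n=O(\lambda)$, and Corollary 3 gives the rate $n^{-4/5}$ for every loss and error law satisfying (A2)–(A4).

## Appendix. Two routine points

**The choice of $\psi$.** Suppose (A3) and (A4) hold for some version $\psi$ of $\rho'$. We show that they hold for the right derivative $\psi_+$, which is nondecreasing.

The function $\psi_+$ is right-continuous and agrees with $\psi$ on a dense set, so (A3) gives $|\psi_+-\psi|\le M_1$. Hence $\psi_+$ satisfies (A3) with constant $3M_1$, and $\mathbb E\psi_+(\epsilon_1)^2<\infty$. By Fubini's theorem, $\mathbb E\psi_+(\epsilon_1+t)=\mathbb E\psi(\epsilon_1+t)$ for almost every $t$. The left side is nondecreasing in $t$. Squeezing between such values of $t$ shows that it vanishes at $0$ and equals $\gamma t+o(t)$.

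**Existence and measurability.** A continuous, strongly convex function on a Hilbert space has a unique minimizer on each nonempty closed convex set. For $F$ on $B$, strong convexity gives

$$
F(f)-F(h)\ge n\lambda\|f-h\|_{\mathcal H}^2\qquad(f\in B).
$$

Since $K$ is continuous and $X$ is compact, $\mathcal H$ is separable and $x\mapsto k_x$ is continuous. Fix a dense sequence $(f_j)$ in $B$. For each integer $p\ge1$, the first $f_j$ with $F(f_j)<\inf_lF(f_l)+1/p$ is a measurable function of the data. It converges to $h$ as $p\to\infty$, so $h$ is measurable. The same argument applies to $h'$ and $\hat f$.

## References

1. P. L. Bartlett, O. Bousquet and S. Mendelson. Local Rademacher complexities. *Ann. Statist.* 33 (2005), 1497–1537.
2. O. Bousquet and A. Elisseeff. Stability and generalization. *J. Mach. Learn. Res.* 2 (2002), 499–526.
3. A. Caponnetto and E. De Vito. Optimal rates for the regularized least-squares algorithm. *Found. Comput. Math.* 7 (2007), 331–368.
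4. G. Chinot, G. Lecué and M. Lerasle. Robust high dimensional learning for Lipschitz and convex losses. *J. Mach. Learn. Res.* 21 (2020). arXiv:1905.04281.
5. B. Efron. The estimation of prediction error: covariance penalties and cross-validation. *J. Amer. Statist. Assoc.* 99 (2004), 619–632.
6. S. Fischer and I. Steinwart. Sobolev norm learning rates for regularized least-squares algorithms. *J. Mach. Learn. Res.* 21 (2020), no. 205.
7. A. Gonen and S. Shalev-Shwartz. Average stability is invariant to data preconditioning. Implications to exp-concave empirical risk minimization. arXiv:1601.04011.
8. N. L. Hjort and D. Pollard. Asymptotics for minimisers of convex processes. Technical report, 1993. arXiv:1107.3806.
9. I. Kalogridis. Generalized nonparametric regression in reproducing kernel Hilbert spaces: Consistency and rates of convergence. arXiv:2606.22993 (2026).
10. M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.
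11. D. M. Topkis. Minimizing a submodular function on a lattice. *Oper. Res.* 26 (1978), 305–321.
12. C. Wang and X. Feng. Optimal kernel quantile learning with random features. *ICML* 2024. arXiv:2408.13591.
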